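\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{mydef}{Definition}

\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}

\title{Effective existence of cscK metrics on smooth minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If $K_X$ is nef and $\gamma$ is a K\"ahler class, then $K_X+\epsilon\gamma$ is known to contain a constant scalar curvature K\"ahler (cscK) metric for small $\epsilon$. In this note we show that, once $\gamma$ is normalized by intersection numbers, it suffices that $\epsilon\le c_n\sqrt{\alpha}$, where $\alpha$ is Tian's invariant of $K_X+\gamma$ and $c_n$ depends only on the dimension. For $K_X$ semi-ample we prove a similar bound in terms of one smooth fibre of the Iitaka fibration. The square root is optimal in both bounds, in every dimension and every intermediate numerical dimension. We also show that $K_X$ can be a limit of K\"ahler classes without cscK metrics.
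\end{abstract}

\maketitle

\section{Introduction}

\noindent Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n\ge2$ and $K:=c_1(K_X)$. When $K$ is ample it contains a K\"ahler-Einstein metric \cite{Aubin,Yau}. When $K$ is only nef, so that $X$ is a smooth minimal model, one looks for cscK metrics in the nearby K\"ahler classes $K+\epsilon\gamma$. They exist for every K\"ahler class $\gamma$ and all $\epsilon$ below some threshold $\epsilon_{X,\gamma}>0$. This is due to Jian-Shi-Song \cite{JSS} for $K_X$ semi-ample, and to Sj\"ostr\"om Dyrefelt \cite{SD} and Song \cite{Song} in general. Later work has treated the K-stability of singular minimal models \cite{Hattori} and the behaviour of the metrics as $\epsilon\to0$ \cite{Liu,GJSS,FongLiu,JianShi}. Some smallness of $\epsilon$ is necessary, by the examples of Ross \cite{Ross}.

In this note we find the optimal order of a general lower bound for $\epsilon_{X,\gamma}$. Let $\nu:=\max\{j:K^j\ne0\}$ be the numerical dimension of $K$. If $\nu=0$ every K\"ahler class contains a Ricci-flat metric, so we assume $\nu\ge1$. We call a K\"ahler class $\gamma$ \emph{normalized} if
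$$
a(\gamma):=\frac{K^{\nu-1}\cdot\gamma^{n-\nu+1}}{K^{\nu}\cdot\gamma^{n-\nu}}\le1 .
$$
This can always be arranged, since $a(s\gamma)=s\,a(\gamma)$. We write $\alpha(X,\gamma)$ for Tian's alpha invariant \cite{Tian}.

\begin{thm}\label{main}
There is $c_n>0$, depending only on $n$, with the following property. If $K$ is nef, $\gamma$ is a normalized K\"ahler class and
$$
0<\epsilon\le c_n\sqrt{\alpha(X,K+\gamma)},
$$
then the K-energy of $K+\epsilon\gamma$ is coercive, and this class contains a unique cscK metric.
\end{thm}

\noindent No projectivity or abundance is assumed. The point is the square root: the alpha invariant may be arbitrarily small, and following the constants through the known argument gives the linear bound $\epsilon\le c_n\alpha(X,K+\gamma)$, see \eqref{linear}. For $\nu=n$ Weinkove's criterion \cite{Weinkove} already gives the range $\epsilon<1/(n-1)$, so the theorem is of interest for $0<\nu<n$.

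If $K_X$ is semi-ample, there is a bound that does not involve the alpha invariant of $X$ at all.

\begin{thm}\label{fibre}
Suppose that $K_X$ is semi-ample and $0<\nu<n$. Let $F$ be a fibre of the Iitaka fibration over a regular value, and let $m$ be a positive integer such that the image of the rational map defined by $|mK_X|$ has dimension $\nu$. Then the conclusion of Theorem \ref{main} holds for every normalized $\gamma$ and
$$
0<\epsilon\le c_n\min\Big\{1,\sqrt{\alpha(F,\gamma|_F)/m}\Big\}.
$$
If $\nu=1$, it holds for all $0<\epsilon\le c_n\sqrt{\alpha(F,\gamma|_F)/m}$.
\end{thm}

\noindent Neither square root can be replaced by a function of larger order at $0$. Moreover, cscK metrics need not exist in all K\"ahler classes close to $K$.

\begin{thm}\label{sharp}
Let $0<\nu<n$. For each $g\ge49$ there is a projective $n$-fold $X$, with $K_X$ globally generated of numerical dimension $\nu$, and a normalized K\"ahler class $\gamma$, such that:
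\begin{enumerate}
\item $\alpha(X,K+\gamma)$ and $\alpha(F,\gamma|_F)$ lie between $1/(C_ng)$ and $C_n/g$, and $K+\epsilon\gamma$ contains no cscK metric for any $\epsilon\ge C_n/\sqrt g$;
\item $K$ is a limit of K\"ahler classes that contain no cscK metric.
\end{enumerate}
Here $C_n$ depends only on $n$.
\end{thm}

\noindent In contrast with (2), the threshold is uniform on the translate of the K\"ahler cone by $K$:

\begin{cor}\label{uniform}
If $K$ is nef, there is a neighbourhood $\mathcal U$ of $0$ in $H^{1,1}(X,\mathbb R)$ such that $K+\gamma$ contains a cscK metric for every K\"ahler class $\gamma\in\mathcal U$.
\end{cor}

\noindent We also obtain bounds involving only intersection numbers:

\begin{cor}\label{numerical}
Suppose that $K$ is nef.
\begin{enumerate}
\item If $H$ is an ample line bundle and $d:=(K+H)^n$, then $H+tK$ contains a cscK metric for all $t\ge C_nd^{3/2}$, with $C_n$ depending only on $n$.
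\item There is an absolute constant $c>0$ such that, if $n=2$, then $K+\gamma$ contains a cscK metric for every K\"ahler class $\gamma$ with $\gamma^2\le c$.
\end{enumerate}
\end{cor}

\noindent We briefly describe the proofs. As in \cite{JSS,SD,Song}, we show that the K-energy is coercive and apply Chen-Cheng \cite{CC}. The usual method \cite{SW,LSY,Song} bounds the entropy and the energy part separately. In the class $K+\epsilon\gamma$ the energy part has a defect of order $\epsilon$, while the entropy compensates a defect of order $\alpha$. The new observation is that the two bounds cannot be nearly attained by the same potentials. If the energy part is negative at $\varphi$, then $\varphi$ is comparable, on average for its Monge-Amp\`ere measure, to a potential for a class of size $\epsilon(K+\gamma)$. The alpha invariant of that class is of order $\alpha/\epsilon$, and this gives the condition $\epsilon^2\lesssim\alpha$.

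For Theorem \ref{fibre} we bound the entropy by solving a twisted K\"ahler-Einstein equation. Related uses of this equation appear in \cite{Berman,Zhang,DZ}, and we control its solution by a Schwarz lemma in the manner of Song-Tian \cite{ST}. The examples use the slope obstruction of Ross-Thomas \cite{RT} for a negative curve of high genus, as in \cite{Ross,PR}.

\begin{rem}
\emph{We do not determine the best constant $c_n$, nor whether $m$ is needed in Theorem \ref{fibre}. For projective $X$, the preprint \cite{OpenAI} announces that $m$ can be chosen to depend only on $n$; this is not used below. The best exponent in Corollary \ref{numerical}(1) is at least $1/2$ by Remark \ref{last}, and it equals $1/2$ for $n=2$ by part (2). We do not know it for $n\ge3$.}
\end{rem}

\section{Proof}

\noindent We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\mathrm{Ric}(\omega)=-dd^c\log\omega^n$. For a K\"ahler form $\beta$, the invariant $\alpha(X,[\beta])$ is the supremum of those $\lambda$ for which $\int_Xe^{-\lambda(v-\sup v)}\beta^n$ is bounded over all $\beta$-psh functions $v$. It is homogeneous of degree $-1$, and it does not increase when a nef class is added.

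Constants with a subscript depend only on $n$. A constant $C$ without subscript may depend on all the fixed data, including $\epsilon$ and the reference forms, but never on the potentials.

Let $L:=K+\epsilon\gamma$ with $\gamma$ normalized, let $V:=L^n$, and let $\omega\in L$ be a K\"ahler form. Write $\omega_v:=\omega+dd^cv$, $\MA(v):=\omega_v^n/V$ and $\tr_v:=\tr_{\omega_v}$. Let $\HH$ be the set of smooth $v$ with $\omega_v>0$ and $\sup v=0$. We use the functionals
\begin{gather*}
\E(v):=-\frac1{(n+1)V}\sum_{j=0}^n\int v\,\omega_v^j\wedge\omega^{n-j},\qquad
\|v\|:=-\int v\,\MA(v)-\E(v),\\
\I(u,v):=\int(u-v)\big(\MA(v)-\MA(u)\big).
\end{gather*}
Thus $\E$ is minus the Monge-Amp\`ere energy. It is convex and decreasing, with derivative $-\MA$. The functional $\|\cdot\|$ is Aubin's $\I-\J$.

For a closed real $(1,1)$-form $\theta$ put $\bar\theta:=n[\theta]\cdot L^{n-1}/V$, and define $\J^\theta$ by
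$$
\J^\theta(0)=0,\qquad \frac d{dx}\J^\theta(v_x)=\int\dot v_x\,(\tr_{v_x}\theta-\bar\theta)\,\MA(v_x).
$$
It is linear in $\theta$ and invariant under adding constants to $v$. Moreover $\J^\omega=\|\cdot\|$, and
\begin{gather}
\J^{dd^cw}(v)=\int w\,(\MA(v)-\MA(0)),\label{change}\\
\J^{\omega_v}(u)-\J^{\omega_v}(v)\ge\tfrac1{n+1}\I(u,v).\label{aubin}
\end{gather}
The last line is Aubin's inequality $\I-\J\ge\I/(n+1)$ with reference form $\omega_v$.

Fix a volume form $dV$ of mass one and put $\theta:=dd^c\log dV\in K$. By the Chen-Tian formula \cite{Chen}, the K-energy is, up to a constant,
$$
\M=\Ent+\J^\theta,\qquad \Ent(v):=\int\log\frac{\MA(v)}{dV}\,\MA(v).
$$
Jensen's inequality gives $\Ent\ge0$ and, for every continuous $w$,
\begin{equation}\label{jensen}
\Ent(v)\ge\int w\,\MA(v)-\log\int e^w\,dV .
\end{equation}

\begin{mydef}
The K-energy is coercive if $\M\ge\delta\|\cdot\|-C$ on $\HH$ for some $\delta>0$.
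\end{mydef}

\noindent Coercivity implies that $L$ contains a cscK metric \cite{CC}. It also rules out non-zero Hamiltonian holomorphic vector fields, so the metric is unique by \cite{BB}.

The next estimates are standard (compare \cite{BBEGZ}). We recall the proofs because the dependence of the constants matters.

\begin{lem}\label{energy}
Let $u,v,v_0,\dots,v_n\in\HH$.
\begin{enumerate}
\item[(a)] $\E(v)\le\int|v|\,\MA(v)\le(n+1)\E(v)$ and $\frac1n\E(v)-C\le\|v\|\le n\E(v)$.
\item[(b)] $\frac1V\int|v_0|\,\omega_{v_1}\wedge\dots\wedge\omega_{v_n}\le C_n\sum_i\E(v_i)$.
\item[(c)] For $B\ge1$ and any Borel set $\Sigma$,
$$\int_\Sigma|u|\,\MA(v)\le B\int_\Sigma|v|\,\MA(v)+B^{-1/n}\E(u)+C.$$
\item[(d)] $\E(v)\le C_n\big(\E(u)+\I(u,v)\big)+C$.
\item[(e)] $\big(\int v_0\,(\MA(u)-\MA(v))\big)^2\le C_n\I(u,v)\big(\E(v_0)+\E(u)+\E(v)\big)$.
\end{enumerate}
The upper bounds in (a) and (b) also hold for potentials that are only non-positive.
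\end{lem}

\begin{proof}
Integration by parts shows that $\int|v|\,\omega_v^j\wedge\omega^{n-j}$ increases with $j$. Also $\J\le\E\le\J+C$ on $\HH$, and $\I-\J\ge\J/n$. This gives (a). For (b), apply (a) to the average of $v_0,\dots,v_n$ and use convexity of $\E$.

For (c), note that $|u|\le B|v|+B(v-u/B)_+$. With $w:=\max(v,u/B)$, convexity gives
$$
\int(v-u/B)_+\MA(v)\le\int(w-u/B)\,\MA(w)\le\E(u/B)-\E(w)\le\E(u/B).
$$
Ding's inequality $\J(u/B)\le B^{-1-1/n}\J(u)$ \cite{Ding} now yields (c). For (d), convexity gives
$$
\E(v)-\E(u)\le\int(u-v)\,\MA(v)\le\I(u,v)+\int|v|\,\MA(u),
$$
and we apply (c) with $B=2^n$.

Finally let $T:=\sum_j\omega_u^j\wedge\omega_v^{n-1-j}$. The integral in (e) equals $-\frac1V\int dv_0\wedge d^c(u-v)\wedge T$. Apply Cauchy-Schwarz, the bound $\int dv_0\wedge d^cv_0\wedge T\le\int|v_0|\,\omega_{v_0}\wedge T$, and (b).
\end{proof}

\noindent The numbers $s_j:=K^j\cdot\gamma^{n-j}$ are positive for $j\le\nu$ and vanish for $j>\nu$. They are log-concave by the Khovanskii-Teissier inequalities, so the normalization gives $s_0\le\dots\le s_\nu$. Put
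$$
\tau:=\nu-\bar\theta=\frac1V\sum_{j<\nu}(\nu-j)\binom nj\epsilon^{n-j}s_j .
$$
Then $0\le\tau\le n$. Since $V\ge\epsilon^{n-\nu}s_\nu$, we also have
\begin{equation}\label{tau}
\tau<t:=n2^n\epsilon\qquad\text{if }\epsilon\le1 .
\end{equation}

\begin{lem}\label{jeq}
Let $\lambda>\tau$ and let $\Theta$ be a K\"ahler form in a positive multiple of $K+\lambda L$. Then there is $u\in\HH$ with $\tr_u\Theta=\bar\Theta$, and $u$ minimizes $\J^\Theta$. In particular $\J^\theta\ge-\lambda\|\cdot\|-C$. If $\nu=n$, it suffices that $\lambda>\max\{\tau-1,0\}$.
\end{lem}

\begin{proof}
We may assume $[\Theta]=K+\lambda L$. By the theorem of G.~Chen \cite{GChen}, in the form given by Song \cite{Song}, the equation is solvable provided that
$$
p\,[\Theta]\cdot L^{p-1}\cdot Z<\bar\Theta\,L^p\cdot Z
$$
for all subvarieties $Z$ of dimension $p$ with $1\le p<n$. Expanding $L=K+\epsilon\gamma$ and using $K^{\nu+1}=0$ gives $pK\cdot L^{p-1}\cdot Z\le\min\{p,\nu\}L^p\cdot Z$. So it is enough that $\min\{p,\nu\}+p\lambda<\nu-\tau+n\lambda$, which holds by assumption. Solutions minimize $\J^\Theta$ by \cite{Chen,SW}. By \eqref{change}, $\J^\Theta-\J^\theta-\lambda\|\cdot\|$ is bounded, which gives the lower bound.
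\end{proof}

\noindent By \eqref{jensen}, $\Ent\ge\lambda\|\cdot\|-C$ whenever $0<\lambda<\alpha(X,L)$. We recover the known criterion:
\begin{equation}\label{linear}
\M\text{ is coercive if }\alpha(X,L)>\tau,\text{ or if }\nu=n\text{ and }\tau\le1 .
\end{equation}

\subsection*{Proof of Theorem \ref{main}}

Put $r:=At$, where $A\ge n+2$ is a dimensional constant to be fixed in Step 4. The constants $C_1,\dots,C_5\ge1$ below do not depend on $A$.

Suppose first that $r>1/2$, so that $\epsilon>\epsilon_n$ for a dimensional constant $\epsilon_n\le1$. Then
$$
\alpha(X,L)\ge\frac{\alpha(X,K+\gamma)}{\max\{1,\epsilon\}}\ge\frac{\epsilon_n^2}{c_n^2}>n
$$
if $c_n$ is small, and \eqref{linear} applies. We therefore assume $r\le1/2$.

Let $0<\eta\le r^{n+1}$ be small; how small will depend only on $n$, $\epsilon$ and the numbers $s_j$. Choose K\"ahler forms $\chi\in K+\eta\epsilon\gamma=(1-\eta)K+\eta L$ and $\omega'\in(1-\eta)\epsilon\gamma$, and set
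$$
\omega:=\chi+\omega',\qquad\beta:=r\chi+\omega',\qquad b:=\frac1V\int\beta^n .
$$
As $\eta\to0$, $b$ tends to $V^{-1}\sum_{j\le\nu}\binom njr^j\epsilon^{n-j}s_j$. Since $\epsilon\le r\le1$, we may assume
\begin{equation}\label{volume}
\tfrac12r^\nu\le b\le2^{n+1}r^\nu .
\end{equation}
We have $\nu-r\le\bar\chi\le\nu+nr$. Also $\J^\chi-(1-\eta)\J^\theta-\eta\|\cdot\|$ is bounded, so Lemma \ref{jeq} gives
\begin{equation}\label{crude}
\J^\chi\ge-t\|\cdot\|-C .
\end{equation}

The form $\chi$ has full rank, but if $\nu<n$ it has rank $\nu$ in the following averaged sense. For non-positive potentials $v_i$ and $T:=\omega_{v_1}\wedge\dots\wedge\omega_{v_{n-\nu-1}}$,
\begin{equation}\label{tail}
\frac1V\int|v_0|\,\chi^{\nu+1}\wedge T\le C_n\eta\sum_i\E(v_i)+C .
\end{equation}
Indeed, $\chi-\frac\eta{1-\eta}\omega'$ represents $K$, so its $(\nu+1)$-th power equals $dd^cS$ for a smooth form $S$. Expanding, and using $\chi,\omega'\le\omega$, we get
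$$
\chi^{\nu+1}\wedge T\le C_n\eta\,\omega^{\nu+1}\wedge T+dd^cS\wedge T .
$$
The first term is handled by Lemma \ref{energy}(b). The integral $\int v_0\,dd^cS\wedge T=\int S\wedge(\omega_{v_0}-\omega)\wedge T$ is bounded by a constant times intersection numbers. If $\nu=n$, all terms containing $\chi^{\nu+1}$ below are absent.

Now fix $\varphi\in\HH$.

\medskip\noindent\emph{Step 1: a potential with bounded trace.}
Apply Lemma \ref{jeq} to $\Theta=\chi+r\omega_\varphi$, and let $u$ be the solution. The equation gives
\begin{equation}\label{trace}
\tr_u\chi\le\nu+2nr .
\end{equation}
Since $\J^\Theta(u)\le\J^\Theta(\varphi)$, inequality \eqref{aubin} gives
\begin{equation}\label{prox}
\J^\chi(\varphi)\ge\J^\chi(u)+\frac r{n+1}\,\I(u,\varphi).
\end{equation}

\medskip\noindent\emph{Step 2: a potential for the small class.}
By Yau's theorem there is a smooth $\psi$ with
$$
\beta_\psi:=\beta+dd^c\psi>0,\qquad\beta_\psi^n=b\,\omega_u^n,\qquad\sup\psi=0 .
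$$
As $\omega_\psi=\beta_\psi+(1-r)\chi$, we have $\psi\in\HH$. Write $P(v):=\int|\psi|\,\MA(v)$. We claim that
\begin{equation}\label{psi}
\E(\psi)\le P(\psi)\le C_1P(u)+C .
\end{equation}
To see this, use $\omega_\psi^n\le\sum_j\binom nj\chi^j\wedge\beta_\psi^{n-j}$. For $j\le\nu$, the inequality $\chi\le\beta/r$, integration by parts and \eqref{volume} give
$$
\int|\psi|\,\chi^j\wedge\beta_\psi^{n-j}\le r^{-\nu}\int|\psi|\,\beta_\psi^n\le2^{n+1}VP(u).
$$
By \eqref{tail}, the terms with $j>\nu$ contribute at most $C_n\eta\E(\psi)+C$ to $P(\psi)$. This is absorbed for small $\eta$, since $\E(\psi)\le P(\psi)$.

\medskip\noindent\emph{Step 3: the main inequality.}
We show that
\begin{equation}\label{key}
\J^\chi(u)\ge r\big(\E(u)-C_2P(u)\big)-C .
\end{equation}
For $0\le x\le1$ set
$$
h:=\log(1+e^{\psi-u}),\qquad u_x:=u+xh,\qquad y:=\frac{e^\psi}{e^u+e^\psi},\qquad q:=\frac{\omega_u^n}{\omega_\psi^n}.
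$$
Then $(\psi-u)_+\le h\le|u|+\log2$ and $u\le u_x\le\log2$. Moreover
\begin{equation}\label{segment}
\omega_{u_x}\ge(1-xy)\,\omega_u+xy\,\omega_\psi\ge(1-x)\,\omega_u .
\end{equation}

At a point of $X$, let $k_1\ge\dots\ge k_n$ be the eigenvalues of $\chi$ with respect to $\omega_{u_x}$. Let $\chi'\le\chi$ be the form of rank $\nu$ obtained by keeping $k_1,\dots,k_\nu$. Let $l_1,\dots,l_\nu\in(0,1)$ be the non-zero eigenvalues of $(1-r)\chi'$ with respect to $\omega_\psi$. Since $\omega_\psi-(1-r)\chi'\ge\beta_\psi$,
$$
\prod_i(1-l_i)\ge\frac{\beta_\psi^n}{\omega_\psi^n}=bq\ge\tfrac12r^\nu q .
$$
The inequality of arithmetic and geometric means gives $\sum_il_i\le\nu-\frac r2q^{1/\nu}$. Hence $\tr_\psi\chi'\le\nu+2nr-\frac r2q^{1/\nu}$. The trace of $\chi'$ is a convex decreasing function of the metric, so \eqref{trace} and \eqref{segment} imply
$$
k_1+\dots+k_\nu\le\nu+2nr-\tfrac12xyr\,q^{1/\nu}.
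$$
The other eigenvalues add up to at most $nk_{\nu+1}\le nr+nr^{-\nu}k_1\cdots k_{\nu+1}$. Therefore
\begin{equation}\label{pointwise}
(\bar\chi-\tr_{u_x}\chi)\,\omega_{u_x}^n\ge\big(\tfrac12xyr\,q^{1/\nu}-4nr\big)\omega_{u_x}^n-n2^nr^{-\nu}\chi^{\nu+1}\wedge\omega_{u_x}^{n-\nu-1}.
\end{equation}

We insert \eqref{pointwise} in the identity
$$
\J^\chi(u)=\J^\chi(u_1)+\int_0^1\!\!\int h\,(\bar\chi-\tr_{u_x}\chi)\,\MA(u_x)\,dx .
$$
We have $\E(u_x-\log2)\le\E(u)+\log2$, so \eqref{crude} gives $\J^\chi(u_1)\ge-nr\E(u)-C$. Next,
$$
\int_0^1\!\!\int h\,\MA(u_x)\,dx=\E(u)-\E(u_1)\le\E(u)+\log2 .
$$
By \eqref{tail} and $\eta\le r^{\nu+1}$, the last term of \eqref{pointwise} costs at most $C_nr\E(u)+C$. Finally $y\ge1/2$ where $\psi\ge u$, and $\MA(u_x)\ge(1-x)^n\MA(u)$. Thus
\begin{equation}\label{almost}
\J^\chi(u)\ge\frac r{4(n+1)(n+2)}\int(\psi-u)_+q^{1/\nu}\MA(u)-C_nr\E(u)-C .
\end{equation}

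For every $B\ge1$ we have $q^{1/\nu}\ge B(1-B^\nu/q)$. Since $\psi-u\le(\psi-u)_+\le|u|$, the integral in \eqref{almost} is at least
$$
B\Big(\E(u)-P(u)-B^\nu\int|u|\,\MA(\psi)\Big).
$$
By Lemma \ref{energy}(c), with parameter $(2B^\nu)^n$, and by \eqref{psi},
$$
B^\nu\int|u|\,\MA(\psi)\le\tfrac12\E(u)+B^\nu(2B^\nu)^nC_1P(u)+C .
$$
Taking $B$ large, depending only on $n$, proves \eqref{key}.

\medskip\noindent\emph{Step 4: return to $\varphi$.}
Write $\I:=\I(u,\varphi)$. Average \eqref{key}, with weight $(n+2)/A$, and the bound $\J^\chi(u)\ge-nt\E(u)-C$ given by \eqref{crude}. This yields
$$
\J^\chi(u)\ge t\big(2\E(u)-C_3P(u)\big)-C .
$$
By Lemma \ref{energy}(d), (e) and \eqref{psi},
$$
|P(u)-P(\varphi)|^2\le C_n\I\,\big(P(u)+\E(u)+\I+C\big).
$$
Young's inequality then gives $C_3P(u)\le\E(u)+C_4\big(P(\varphi)+\I\big)+C$. We now fix $A:=(n+1)(C_4+1)$. By \eqref{prox} and Lemma \ref{energy}(d),
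$$
\J^\chi(\varphi)\ge t\big(\E(u)+\I-C_4P(\varphi)\big)-C\ge t\big(C_5^{-1}\E(\varphi)-C_4P(\varphi)\big)-C .
$$
If $\eta\le t/(2nC_5)$, it follows that
\begin{equation}\label{final}
(1-\eta)\J^\theta(\varphi)\ge\frac t{2C_5}\E(\varphi)-C_4t\int|\psi|\,\MA(\varphi)-C .
\end{equation}

The class $r(K+\gamma)-[\beta]$ is K\"ahler, so $\alpha(X,[\beta])\ge\alpha(X,K+\gamma)/r$. This exceeds $2C_4t$ as soon as $\alpha(X,K+\gamma)>2C_4At^2$, which holds if $c_n$ is small. Since $\psi$ is $\beta$-psh with $\sup\psi=0$, inequality \eqref{jensen} gives $\Ent(\varphi)\ge2C_4t\int|\psi|\,\MA(\varphi)-C$. Together with \eqref{final} and $1-\eta\ge1/2$, this shows that $\M$ is coercive. \qed

\subsection*{Proof of Theorem \ref{fibre}}

Let $f:X\to Y\subset\mathbb P^l$ be the Iitaka fibration, with $kK_X=f^*\mathcal O(1)$. We now take $\chi:=\frac1kf^*\omega_{FS}$, which is semi-positive of rank at most $\nu$. Choose $dV$ so that $\theta=\chi$, and let $\omega:=\chi+\omega'$ with $\omega'\in\epsilon\gamma$ K\"ahler. Put $N:=(\nu+2)m+1$, and note that $\alpha(F,L|_F)=\alpha(F,\gamma|_F)/\epsilon$.

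\begin{lem}\label{vertical}
Let $0<\lambda<\alpha(F,L|_F)$. For each $\varphi\in\HH$ there is a smooth function $\phi$ such that $N\chi+\lambda\omega+dd^c\phi>0$ and
$$
\lambda\varphi-C\le\phi\le0,\qquad\int e^{\phi-\lambda\varphi}dV\le C,\qquad\sup_{v\in\HH}\int|\phi|\,\chi^\nu\wedge\omega_v^{n-\nu}\le C .
$$
\end{lem}

\begin{proof}
By the Aubin-Yau theorem there is a K\"ahler form $\Omega=N\chi+\lambda\omega+dd^c\phi_0$ with $\Omega^n=e^{\phi_0-\lambda\varphi}dV$. It satisfies
$$
\mathrm{Ric}(\Omega)=-\Omega+(N-1)\chi+\lambda\omega_\varphi .
$$
Since $\int e^{\phi_0}dV\le\int\Omega^n$, we have $\phi_0\le C$. For a suitable $C$, the function $\phi:=\log(e^{\phi_0}+e^{\lambda\varphi})-C$ then has all the required properties except possibly the last, which we now prove.

\smallskip\noindent\emph{A Schwarz lemma.}
Choose $\sigma_0,\dots,\sigma_\nu\in H^0(X,mK_X)$ defining a dominant map $\Phi:X\dashrightarrow\mathbb P^\nu$. Using the metric induced by $dV$, put $\xi:=\log\sum|\sigma_i|^2$, and scale the sections so that $\xi\le0$. Off the common zeros of the $\sigma_i$ we have $\zeta:=\Phi^*\omega_{FS}=m\chi+dd^c\xi$. Let $X^\circ$ be the set where $\Phi$ is defined and submersive. The sections $\sigma_i^k$ come from $Y$, so $\Phi$ is constant on the general fibres of $f$. Hence $\ker d\Phi=\ker df$ at a general point, and by continuity $\ker d\Phi\subset\ker\chi$ on $X^\circ$.

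Put $G:=\binom n\nu\zeta^\nu\wedge\Omega^{n-\nu}/\Omega^n$. On $X^\circ$ this is the product of the $\nu$ non-zero eigenvalues of $\zeta$. In affine coordinates $w$ on $\mathbb P^\nu$ it is a constant multiple of
$$
(1+|w|^2)^{-\nu-1}\,|dw_1\wedge\dots\wedge dw_\nu|_\Omega^2 .
$$
Let $\Pi$ be the $\Omega$-orthogonal complement of $\ker d\Phi$. The Bochner formula for the holomorphic form $dw_1\wedge\dots\wedge dw_\nu$ gives
\begin{align*}
\tr_\Omega dd^c\log G&\ge\tr_{\Omega|_\Pi}\big(\mathrm{Ric}(\Omega)|_\Pi\big)-(\nu+1)\tr_\Omega\zeta\\
&\ge-\nu+(N-1)\tr_\Omega\chi-(\nu+1)\tr_\Omega\zeta .
\end{align*}
By the choice of $N$, the function $Q:=\log G+(\nu+2)\xi$ satisfies $\tr_\Omega dd^cQ\ge\tr_\Omega\zeta-\nu$. Since $\zeta\le Ce^{-\xi}\omega$, the function $e^Q$ extends continuously to $X$ and vanishes off $X^\circ$. At its maximum $\tr_\Omega\zeta\le\nu$, so $G\le1$ and $Q\le0$ there. Therefore
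\begin{equation}\label{schwarz}
G\le e^{-(\nu+2)\xi}\qquad\text{on }X^\circ.
\end{equation}

\smallskip\noindent\emph{Fibres near $F$.}
Write $X_y:=f^{-1}(y)$, and fix $p>1$ with $p\lambda<\alpha(F,L|_F)$. For all $y$ near $f(F)$ and all $\omega$-psh functions $v$ on $X_y$,
\begin{equation}\label{alphay}
\int_{X_y}e^{-p\lambda(v-\sup v)}\omega^{n-\nu}\le C .
\end{equation}
Otherwise there are $y_j\to f(F)$ and $v_j$ with $\sup v_j=0$ for which the integrals tend to infinity. In charts where $f$ is a projection, a subsequence of $v_j$ converges in $L^1$ to an $\omega$-psh function $v$ on $F$, and $e^{-p'\lambda v}$ is integrable for some $p'>p$. By \cite[Theorem 0.2]{DK}, $e^{-p\lambda v_j}\to e^{-p\lambda v}$ in $L^1$, a contradiction.

Choose a small closed ball $U\subset Y$ of regular values on which \eqref{alphay} holds, such that $\sigma_0$ has no zeros on $f^{-1}(U)$ and $\Phi$ induces an immersion $U\to\mathbb P^\nu$. Let $y\in U$ and $s:=\lambda\sup_{X_y}\varphi$. By \eqref{schwarz},
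$$
(\lambda\omega+dd^c\phi_0)^{n-\nu}\le Ce^{\phi_0-\lambda\varphi}\omega^{n-\nu}\qquad\text{on }X_y .
$$
On $X_y$ solve $(\lambda\omega+dd^cw)^{n-\nu}=c\,e^{s-\lambda\varphi}\omega^{n-\nu}$ with $\sup w=0$. By \eqref{alphay}, the constant $c$ lies in $[C^{-1},C]$ and the density is bounded in $L^p$. Ko\l odziej's estimate \cite{Kol}, which is uniform over the compact set $U$, gives $w\ge-C$. At a minimum of $\phi_0-w$, comparing the two equations gives $\phi_0\ge s-C$. Hence $\phi_0\ge s-C$ on all of $X_y$, and
\begin{equation}\label{onefibre}
\int_{X_y}|\phi|\,\omega_v^{n-\nu}\le(|s|+C)\int_{X_y}\omega^{n-\nu}\le\int_{X_y}(\lambda|\varphi|+C)\,\omega^{n-\nu}.
\end{equation}

Let $\mu\ge0$ be a smooth form of top degree supported in $U$, with the same mass as $(\omega_{FS}/k)^\nu$ on $Y$. Integrating \eqref{onefibre} against $\mu$, and using $\int|\varphi|\,\omega^n\le C$, we get $\int|\phi|\,f^*\mu\wedge\omega_v^{n-\nu}\le C$. The forms $\chi^\nu$ and $f^*\mu$ represent the same multiple of the class of a fibre, so they differ by $dd^cS$ with $S$ smooth. As in the proof of \eqref{tail}, the integral $\int\phi\,dd^cS\wedge\omega_v^{n-\nu}$ is bounded. This proves the last property.
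\end{proof}

\noindent Put
$$
b_n:=\frac1{4(n+2)(n+3)},\qquad\delta_n:=\frac{b_n}{10n^22^n},\qquad r:=2t,\qquad\lambda:=\frac{rN}{\delta_n},
$$
with $t$ as in \eqref{tau}. Assume that $r\le\delta_n$ and $\lambda<\alpha(F,\gamma|_F)/\epsilon$. Both conditions hold in the first range of the theorem if $c_n$ is small.

Given $\varphi\in\HH$, take $\phi$ from Lemma \ref{vertical} and consider the K\"ahler form
$$
\Theta:=\chi+r\omega+\frac r\lambda dd^c\phi=(1-\delta_n)\chi+\frac{\delta_n}N(N\chi+\lambda\omega+dd^c\phi).
$$
By \eqref{change}, $\J^\Theta$ differs by a constant from
$$
\mathrm G(v):=\J^\chi(v)+r\|v\|+\frac r\lambda\int\phi\,\MA(v).
$$
Let $u$ be its minimizer, given by Lemma \ref{jeq}. Since $r/\lambda\le1$ and $\Ent\ge0$, inequality \eqref{jensen} gives
\begin{equation}\label{reduce}
\M(\varphi)\ge\J^\chi(\varphi)+\frac r\lambda\int(\phi-\lambda\varphi)\MA(\varphi)-C\ge\mathrm G(u)+r\E(\varphi)-C .
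\end{equation}
It remains to bound $\mathrm G(u)$ from below.

The equation for $u$ gives $\tr_u\chi\le(\nu+nr)/(1-\delta_n)\le\nu+4n\delta_n$. Let $k_1\ge\dots\ge k_\nu$ be the largest eigenvalues of $\chi$ with respect to $\omega_u$, and let $\Sigma:=\{k_\nu<1/2\}$. For $0<x<1$ we have $\omega_{xu}\ge x\omega_u+(1-x)\chi$, so
\begin{align*}
\tr_{xu}\chi&\le\sum_i\frac{k_i}{x+(1-x)k_i}=\sum_i\Big(xk_i+1-x-\frac{x(1-x)(1-k_i)^2}{x+(1-x)k_i}\Big)\\
&\le\nu+4n\delta_n-\tfrac14x(1-x)\mathbf 1_\Sigma .
\end{align*}
Integrating along the path $xu$, and using $\MA(xu)\ge x^n\MA(u)$ and $\tau\le\delta_n$, we find
$$
\J^\chi(u)\ge-5n\delta_n\E(u)+b_n\int_\Sigma|u|\,\MA(u).
$$
Average this bound, with weight $2^nr/b_n\le1$, and the bound $\J^\chi(u)\ge-\frac r2\|u\|-C$ of Lemma \ref{jeq}. By the choice of $\delta_n$ and Lemma \ref{energy}(a),
$$
\J^\chi(u)+r\|u\|\ge2^nr\int_\Sigma|u|\,\MA(u)-C .
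$$

Off $\Sigma$ we have $\omega_u^n\le4^n\chi^\nu\wedge\omega_u^{n-\nu}$, so $\int_{X\setminus\Sigma}|\phi|\,\MA(u)\le C$ by Lemma \ref{vertical}. On $\Sigma$ we use $|\phi|\le\lambda|\varphi|+C$ and Lemma \ref{energy}(c) with $B=2^n$. This gives
$$
\frac r\lambda\int|\phi|\,\MA(u)\le2^nr\int_\Sigma|u|\,\MA(u)+\frac r2\E(\varphi)+C .
$$
Hence $\mathrm G(u)\ge-\frac r2\E(\varphi)-C$, and $\M$ is coercive by \eqref{reduce}.

\medskip\noindent\emph{The case $\nu=1$.}
It remains to treat $2t>\delta_n$, where $\epsilon$ is bounded below by a dimensional constant. Put $\rho:=\bar\chi$, so that $1\ge\rho\ge n/(n+\epsilon)$, and $\lambda:=\alpha(F,\gamma|_F)/(2\epsilon)$. If $c_n$ is small, the hypothesis on $\epsilon$ gives
\begin{equation}\label{large}
\lambda\rho\ge3n^2(n+1)N .
\end{equation}
Take $\phi$ from Lemma \ref{vertical}, let $D:=\phi/\lambda-\varphi+C\ge0$, and put
$$
I_1:=\frac1V\int D\,\chi\wedge\omega_\varphi^{n-1},\qquad I_2:=\int D\,\MA(\varphi).
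$$
By \eqref{jensen}, $\Ent(\varphi)\ge\lambda I_2-C$. Integrating along the path $x\varphi$, and using $|\varphi|\le D+|\phi|/\lambda$ and Lemma \ref{vertical}, we obtain
$$
\J^\chi(\varphi)\ge\rho\E(\varphi)-\frac nV\int|\varphi|\,\chi\wedge\omega_\varphi^{n-1}\ge\rho\E(\varphi)-nI_1-C .
$$
We have $\chi\le\omega_\varphi-dd^c\varphi$ and $-dd^cD\le\omega_\varphi+\frac N\lambda\chi$. Integration by parts and Cauchy-Schwarz therefore give
\begin{align*}
I_1&\le I_2+\frac1V\int dD\wedge d^c\varphi\wedge\omega_\varphi^{n-1}\le I_2+\Big((n+1)\E(\varphi)\big(I_2+\tfrac N\lambda I_1\big)\Big)^{1/2}\\
&\le I_2+\frac\rho{4n}\E(\varphi)+\frac{n(n+1)}\rho\big(I_2+\tfrac N\lambda I_1\big).
\end{align*}
By \eqref{large} this implies $nI_1\le\frac38\rho\E(\varphi)+\lambda I_2$. Thus $\M(\varphi)\ge\frac58\rho\E(\varphi)-C$. \qed

\subsection*{Proof of Theorem \ref{sharp}}

We use two known facts. First, if $H$ is ample and globally generated, then
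\begin{equation}\label{skoda}
\alpha(X,H)\ge1/H^n .
\end{equation}
Indeed, the Seshadri constants of $H$ are at least one. So positive currents in $H$ have Lelong numbers at most $H^n$, and Skoda's uniform integrability theorem applies.

Second, suppose that a K\"ahler class $L$ contains a cscK metric, $Z$ is a smooth divisor and $L-xZ$ is nef for some $x>0$. Then
\begin{equation}\label{slope}
\int_0^x\Big(n(K+Z)\cdot(L-sZ)^{n-1}-n\frac{K\cdot L^{n-1}}{L^n}(L-sZ)^n\Big)ds\ge0 .
\end{equation}
This is slope semistability, proved in \cite{RT} for rational classes and in \cite{Stoppa} in general. For a product $S\times W$ with a product class and the divisor $Z\times W$, the integral is a positive multiple of the corresponding integral on $S$.

Let $R\to\mathbb P^1$ be the blowup of the base points of a general pencil of plane cubics. Its fibres $F_R\sim-K_R$ are irreducible, and it has infinitely many sections, all of square $-1$. Let $\Gamma_g\to\mathbb P^1$ be a double cover branched at $2g+2$ regular values. Put $S:=R\times_{\mathbb P^1}\Gamma_g$, with double cover $\pi:S\to R$ and fibre class $F_S$. Then $K_S=g\pi^*F_R\equiv2gF_S$ is globally generated.

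Let $Z$ be the preimage of a section of $R$, so that $Z^2=-2$ and $Z\cdot F_S=1$. For $x,z>0$ the class
$$
L=x(Z+2F_S)+zF_S
$$
is K\"ahler by the Nakai-Moishezon criterion, and $L-xZ$ is nef. We have $L^2=2x(x+z)$, $L\cdot Z=z$ and $K_S\cdot L=2gx$. The integral \eqref{slope} equals
$$
2xz-(2g-2)x^2+\frac{2g}{x+z}\Big(x^2z+\frac23x^3\Big)=2x\Big(x+z-\frac{gx^2}{3(x+z)}\Big).
$$
Hence \eqref{slope} fails whenever
\begin{equation}\label{unstable}
3(1+z/x)^2<g .
\end{equation}
Put $\gamma_S:=\frac g2(Z+3F_S)$, so that $\gamma_S^2=K_S\cdot\gamma_S=g^2$. For $L=K_S+\epsilon\gamma_S$ we have $1+z/x=2+4/\epsilon$. If $g\ge49$ and $\epsilon\ge14/\sqrt g$, this is at most $\frac47\sqrt g$, and \eqref{unstable} holds.

Now fix a curve $\Gamma$ of genus two, and an abelian variety $T$ of dimension $n-\nu-1$ with an ample class $\gamma_T$. Put
$$
W:=\Gamma^{\nu-1}\times T,\qquad X:=S\times W,\qquad\gamma':=\gamma_S+K_W+\gamma_T .
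$$
Then $K_X$ is globally generated of numerical dimension $\nu$, so we may take $m=1$. The polynomial $(\gamma'+sK)^n$ is proportional to $(1+2s)(1+s)^{\nu-1}$. Hence $a:=a(\gamma')$ depends only on $n$ and $\nu$. The class $\gamma:=\gamma'/a$ is normalized, and $K+\epsilon\gamma$ has no cscK metric for $\epsilon\ge14a/\sqrt g$.

The class $(K+\gamma)/g$ is the pullback of a class on $R\times W$ that stays bounded as $g$ varies. So there is a very ample bundle on $R\times W$, independent of $g$, whose pullback $H$ makes $gH-K-\gamma$ nef. The degrees of $H$ on $X$ and on $F=F_S\times T$ do not depend on $g$, so \eqref{skoda} gives both lower bounds in (1). For the upper bounds, $K+\gamma-2g[F_S\times W]$ is K\"ahler, and $\gamma|_F$ has degree $g/(2a)$ on the factor $F_S$. This proves (1).

For (2), let $Z_j$ be the preimages of infinitely many distinct sections of $R$. Each $L_j:=Z_j+3F_S$ satisfies \eqref{unstable}. Distinct negative curves have distinct classes, so the $L_j$ are unbounded, while $L_j\cdot F_S=1$. After rescaling, a subsequence therefore converges to a non-zero nef class orthogonal to $F_S$. By the Hodge index theorem this limit is a positive multiple of $K_S$. Thus $b_jL_j\to K_S$ for suitable $b_j>0$. The K\"ahler classes $b_jL_j+K_W+\gamma_T/j$ converge to $K$ and violate \eqref{slope}. \qed

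\begin{rem}\label{last}
\emph{Fix $g=49$ and take $H=x(Z+2F_S)+F_S+K_W+\gamma_T$, with $x$ a large integer. Then $(K+H)^n$ is comparable to $x^2$, and by \eqref{unstable} the class $H+tK$ has no cscK metric for $0\le t\le(x-1)/98$. So the exponent in Corollary \ref{numerical}(1) cannot be less than $1/2$.}
\end{rem}

\subsection*{Proof of Corollary \ref{uniform} and Corollary \ref{numerical}}

Both are clear for $\nu=0$. Fix a K\"ahler class $\gamma_0$ with $a(\gamma_0)\le2^{-n}$, and let $\gamma$ be a K\"ahler class with $\gamma_0-\gamma$ nef. For $0\le i\le n-\nu$ put
$$
a_i:=\frac{K^{\nu-1}\cdot\gamma^{i+1}\cdot\gamma_0^{n-\nu-i}}{K^\nu\cdot\gamma^i\cdot\gamma_0^{n-\nu-i}} .
$$
Then $a_0\le a(\gamma_0)$ and $a_{n-\nu}=a(\gamma)$. For $i<n-\nu$, the form
$$
q(x,y):=x\cdot y\cdot K^{\nu-1}\cdot\gamma^i\cdot\gamma_0^{n-\nu-1-i}
$$
is negative semi-definite on $\gamma^\perp$, by the mixed Hodge index theorem \cite{DN}. Decompose $K$ and $\gamma_0$ along $\gamma$ and $\gamma^\perp$. Since $q(K,K)\ge0$ and $q(\gamma_0,\gamma_0)\ge0$, Cauchy-Schwarz on $\gamma^\perp$ gives
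$$
q(\gamma,\gamma)\,q(K,\gamma_0)\le2\,q(\gamma,K)\,q(\gamma,\gamma_0),
$$
that is, $a_{i+1}\le2a_i$. So $\gamma$ is normalized. Also $\alpha(X,K+\gamma)\ge\alpha(X,K+\gamma_0)$. By Theorem \ref{main}, Corollary \ref{uniform} holds with $\mathcal U$ the set of classes $x$ for which $c_n\sqrt{\alpha(X,K+\gamma_0)}\,\gamma_0-x$ is K\"ahler.

For Corollary \ref{numerical}(1), integrality gives $a(H)\le d$, so $\gamma:=H/d$ is normalized. With $k:=\binom{n+1}2+1$, the ample bundle $K_X+kH$ is globally generated \cite{AS}. By \eqref{skoda}, $\alpha(X,K+\gamma)\ge1/(k^nd)$. Now apply Theorem \ref{main} with $\epsilon=d/t$.

For (2), suppose first that $\nu=2$ and $\gamma^2\le1$. Then $\tau-1=(\gamma^2-K^2)/(K+\gamma)^2\le0$ for the class $K+\gamma$, and \eqref{linear} applies. If $\nu=1$, then $X$ is a minimal properly elliptic surface, and we may take $m=86$ by Iitaka \cite{Iitaka}. In particular $\gamma\cdot F\le86\,K\cdot\gamma$. Put $a:=\gamma^2/(K\cdot\gamma)$. Then $\gamma/a$ is normalized and $\alpha(F,(\gamma/a)|_F)=a/(\gamma\cdot F)$. Theorem \ref{fibre} applies with $\epsilon=a$ as soon as $\gamma^2\le(c_2/86)^2$. \qed

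\end{document}
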